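# Backward stable s-step GMRES with an optimal number of global reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an s-step GMRES algorithm that is backward stable for every block size and every polynomial basis. At every iteration it converges as fast as exact GMRES on a nearby system, up to a factor 2 and the rounding level. No condition number of a Krylov basis enters these guarantees or their hypotheses. For a matrix of condition number κ and products of relative accuracy ε, it performs k iterations with O(k+s) products and O(1 + k/s + k log(2κ)/log(1/ε)) global reductions. We also prove a matching lower bound. In the normwise error model, no transpose-free solver with O(k) products can remove the last term, even for normal matrices and even with randomization.

## 1. Introduction

### 1.1 The problem and previous results

GMRES is backward stable with Householder [9] or modified Gram–Schmidt [14] orthogonalization. It needs at least one *global reduction*, a batch of inner products summed over all processors, in each iteration. The s-step variants [1, 11] use O(1) reductions per s iterations. Can this saving be had in finite precision without losing stability or convergence speed, and how large can it be?

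The best previous results known to us are the following.

- Carson and Ma [4] bound the backward error of s-step GMRES by O(u)κ(B), provided O(u)κ(A)κ(B) < 1. Here B is the entire computed, column-scaled Krylov basis (see also [5]). They give an example in which κ(B) is much larger than the condition number of each block. For their modified Arnoldi process, they bound κ(B) only under an unproved hypothesis on the computed vectors.
- Xu, Alonso and Darve [16] truncate ill-conditioned blocks adaptively. They describe the backward stability of s-step GMRES as an open problem, and leave a proof for their own method to future work.
- The bounds for s-step Lanczos [2, 3] also contain basis condition numbers.
- The lower bounds [8, 13, 15] count exact matrix–vector products. They do not constrain reductions, since in exact arithmetic k steps of GMRES need only one.

We answer both questions up to constant factors.

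### 1.2 Setting

We solve $Ax=b\neq0$, with $A\in\mathbb R^{n\times n}$, starting from $x_0=0$. Norms are 2-norms. We normalize $1/2\le\|A\|\le1$ and assume $\kappa(A)\le\kappa$. The backward error of $x$ is $\|b-Ax\|/(\|b\|+\|A\|\|x\|)$. The symbols $\lesssim$, $O(\cdot)$, $C$ and $c$ involve absolute constants only.

We use the standard floating-point model, with unit roundoff $u$ and no overflow or underflow. Let $k_{\max}$ be the iteration limit and $s$ the largest block size, a power of two. Put $K=k_{\max}+s$. Let $\varepsilon\ge K^2u$ satisfy

$$\|\mathrm{fl}(Ax)-Ax\|\le\varepsilon\|x\|,\qquad |\mathrm{fl}(x^Ty)-x^Ty|\le\varepsilon\|x\|\|y\|.$$

For an explicitly stored matrix, $\varepsilon=O((K^2+n^{3/2})u)$ always works. For a small absolute constant $c_0$, the upper bounds assume

$$K^{3/2}\kappa\varepsilon\le c_0,\qquad K^4\varepsilon\le c_0. \tag{1}$$

The first condition says that $A$ is numerically nonsingular. The second is used only to count reductions. Define

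$$s_*=\frac{\log(1/\varepsilon)}{\log(2\kappa)}.$$

### 1.3 New results

**Theorem 1.** Assume (1), and let the algorithm of Section 2 stop at iteration $k$. Parts (a) and (b) hold for every $s$ and every polynomial basis.

**(a) Backward stability of the Arnoldi process.** The computed basis and Hessenberg matrix satisfy

$$(A+E)V_k=V_{k+1}H_k,\qquad b+f=\beta v_1,\qquad \kappa(V_{k+1})\le\sqrt2,$$

with $\|E\|\lesssim K^{3/2}\varepsilon$ and $\|f\|\le u\|b\|$. After a breakdown, $v_{k+1}$ and the zero last row of $H_k$ are omitted.

**(b) Convergence and final accuracy.** Let $r_j$ be the residual norm after $j$ steps of exact GMRES on $(A+E)x=b+f$. For every $j\le k$, the computed iterate satisfies

$$\|b-Ax_j\|\le 2r_j+CK^{3/2}\varepsilon\,(\|b\|+\|x_j\|).$$

When the stopping test is met, $x_k$ has backward error $O(K^{3/2}\varepsilon)$. If $k_{\max}\ge n$, the test is met at some $k\le n$.

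**(c) Communication.** With the monomial basis, the run uses $O(k+s)$ products with $A$ and

$$O\!\left(1+\frac ks+\frac k{s_*}\right)$$

global reductions. If $s\le c\,s_*$, it uses at most $2k+O(s)$ products and $2k/s+O(1)$ reductions.

For the lower bound, a *solver* knows $b$ and accesses $A$ in rounds. In a round it submits vectors $g_t\in\mathbb R^n$ and scalars $\gamma_{it}$, $i<t$. The machine computes

$$x_t=g_t+\sum_{i<t}\gamma_{it}y_i,\qquad\text{and some } y_t \text{ with }\ \|y_t-Ax_t\|\le\varepsilon\|x_t\|,$$

and then returns all the $y_t$. The errors may depend on everything submitted so far. Between rounds the solver may do any exact computation.

The *depth* of a round is the number of products in its longest dependency chain. Let $N$ bound the number of rounds, $D$ the sum of their depths, and $T$ the number of products. We may take $D\le T$.

A method built from products with $A$, linear combinations and $N-1$ reductions is such a solver when its other operations happen to be exact. Any error analysis in the model of Section 1.2 must cover that case.

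Let $\mathcal C(k,\kappa)$ be the class of matrices on which GMRES robustly converges in $k$ steps. Precisely, $1/2\le\|A\|\le1$, $\kappa(A)\le\kappa$, and for all $\|E\|\le\varepsilon^{3/4}$, exact GMRES for $A+E$ reduces every initial residual by a factor $\varepsilon$ within $k$ steps.

**Theorem 2.** Let $k\ge6$ be a multiple of 3, $\kappa\ge2$, $\max(k,\kappa)\le\varepsilon^{-1/16}$, $1\le T\le1/\varepsilon$ and $n\ge T+k$. Suppose a deterministic solver attains backward error at most $\sqrt\varepsilon$ for all normal $A\in\mathcal C(k,\kappa)$ of order $n$, all $b$ and all admissible errors. Then

$$N+D/k\ \gtrsim\ k/s_*.$$

If $\kappa\ge k^5$, the conclusion holds even for solvers that handle only symmetric positive definite $A\in\mathcal C(k,\kappa)$. If $n\ge Ck(T+k)/\varepsilon^2$, both statements hold for randomized solvers with success probability at least $1/2$.

**Corollary 3.** In the range of Theorem 2, with $\varepsilon$ sufficiently small, the optimal number of rounds for solving all systems in $\mathcal C(k,\kappa)$ with $O(k)$ products is

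$$\Theta\!\left(1+\frac{k\log(2\kappa)}{\log(1/\varepsilon)}\right).$$

*Proof.* Apply Theorem 1 with $k_{\max}=k$ and $k/2<s\le k$. Then (1) holds and $\|E\|\le\varepsilon^{3/4}$. Either the stopping test is met or $r_k\le\varepsilon\|b+f\|$, so the backward error is $O(k^{3/2}\varepsilon)$. Theorem 2 gives the lower bound, and its proof shows that at least one round is needed. ∎

### 1.4 The idea

Conventional s-step methods obtain the Arnoldi vectors by orthogonalizing a polynomial basis. This multiplies all earlier errors by an inverse triangular factor. We use the polynomial basis only to *predict* the Hessenberg coefficients. We then generate the vectors by *replaying* the ordinary Arnoldi recurrence with those coefficients, which needs no inner products.

Returning to the original recurrence was proposed for pipelined CG by Cools [6] and by Cools, Cornelis and Vanroose [7]. Their analysis controls the error in the recurrence, but not orthogonality or the number of breakdowns. Cutting blocks adaptively is in the spirit of [16].

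Our new ingredients are a proof that the replayed vectors are nearly orthonormal (Section 4), an amortized bound on the number of cuts (Section 5), and the lower bound (Section 6).

## 2. The algorithm

Write $V_j=[v_1,\dots,v_j]$. Let $h_j$ be column $j$ of the Hessenberg matrix, padded with zeros as needed. A vector $v_j$ *passes the test* if

$$|\mathrm{fl}(v_i^Tv_j)-\delta_{ij}|\le \frac1{4K}\qquad\text{for all } i\le j.$$

Start with $\beta=\mathrm{fl}(\|b\|)$ and $v_1=\mathrm{fl}(b/\beta)$, which passes. Set $m=1$ and $\ell=s$. A *block* starts from accepted vectors $v_1,\dots,v_m$ and columns $h_1,\dots,h_{m-1}$. Put $p=m+\ell$. All steps use the working precision.

**1. Probe.** Put $z_i=v_i$ for $i\le m$. For $j=m,\dots,p-1$, compute

$$z_{j+1}=\Big(Az_j-\sum_{i=m}^{j}t_{ij}z_i\Big)\Big/t_{j+1,j}.$$

The coefficient vectors $t_j$ are supported in rows $m,\dots,j+1$, with $t_{j+1,j}\ne0$. They specify the polynomial basis. The monomial basis is $z_{j+1}=Az_j$.

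**2. Predict (one reduction).** Compute the Gram matrix of $Z=[z_1,\dots,z_p]$ and its upper Cholesky factor $U$. Partition $U$ after row and column $m$, and form

$$R=\begin{bmatrix}I&S\\0&U_{22}\end{bmatrix},\qquad S=U_{11}^{-1}U_{12}.$$

For $j=m,\dots,p-1$, apply the usual change-of-basis formula [1, 11]:

$$h_j=\Big(Rt_j-\sum_{i<j}R_{ij}h_i\Big)\Big/R_{jj}. \tag{2}$$

**3. Replay.** For $j=m,\dots,p-1$, compute the candidates

$$v_{j+1}=\Big(Av_j-\sum_{i\le j}h_{ij}v_i\Big)\Big/h_{j+1,j}. \tag{3}$$

**4. Verify (one reduction).** Accept candidates in order until one fails the test. A candidate that could not be computed, for instance because Cholesky stopped before completing its column, counts as failed. If all pass, the block is *full*: set $m=p$ and $\ell=\min(2\ell,s)$.

**5. Repair (only after a failure; three reductions).** Let $v_{j+1}$ be the first failure. The block is *cut*, and its *range* is $\{m,\dots,j\}$. Discard $v_{j+1}$ and the later candidates.

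Compute $y=Av_j$, solve $(V_j^TV_j)a=V_j^Ty$ by Cholesky, and put $w=y-V_ja$. Set $h_j=(a;\|w\|)$ and $v_{j+1}=w/\|w\|$, and test this vector.

- If it passes, accept it and set $m=j+1$ and $\ell=\max(\ell/2,1)$.
- If it fails, or if $w=0$, set $h_j=(a;0)$ and declare *breakdown*.

Accepted vectors and their columns are never changed.

The rest is standard GMRES. We solve $\min_y\|\beta e_1-H_jy\|$ by Givens rotations and back substitution, and put $x_j=V_jy$. Let $\beta\rho_j$ be the modulus of the last entry of the rotated right-hand side, with $\rho_0=1$. We stop at the first $k$ with $\rho_k\le\varepsilon$ (the *stopping test*) or $k=k_{\max}$. A breakdown gives $\rho_k=0$.

**Implementation.** In (3), the terms with $i\le m$ can be formed in advance by one local matrix–matrix product. What remains has the data dependencies of a matrix powers kernel [11]. The total vector arithmetic is $O(n(k+s)^2)$.

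The next probe can also be started from $v_p$ before verification. After a full block, step 4 then shares its reduction with the next step 2. This improves the last count in Theorem 1(c) to $k/s+O(1)$ reductions.

## 3. Stability: proof of Theorem 1(a) and (b)

We use four standard facts from Higham [10], for dimensions at most $K$.

- **(F1)** Evaluating $(y-\sum_i a_iw_i)/a$ in any order gives $\hat w$ with $\|a\hat w-y+\sum_i a_iw_i\|\lesssim Ku\,(\|y\|+\sum_i|a_i|\|w_i\|)$ (Lemma 8.4).
- **(F2)** Cholesky succeeds on $G$ if $G$, scaled to unit diagonal, has smallest eigenvalue at least $CK^2u$. The factor satisfies $U^TU=G+\Delta G$ with $|\Delta G|\lesssim Ku\,|U^T||U|$. A linear solve with this factor has a backward error of the same form (Theorems 10.3, 10.4 and 10.7).
- **(F3)** A triangular solve has componentwise relative backward error $O(Ku)$ (Theorem 8.5).
- **(F4)** Givens QR has columnwise relative backward error $O(Ku)$ (Theorem 19.10).

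From now on, symbols denote computed quantities. Define $f_j=Av_j-V_{j+1}h_j$.

**Lemma 4.** If $v_1,\dots,v_{j+1}$ are accepted, then

$$\|V_{j+1}^TV_{j+1}-I\|\le\tfrac13,\qquad \|h_j\|\lesssim1,\qquad\|f_j\|\lesssim\varepsilon .$$

*Proof.* The test gives $\|v_i\|^2\le2$. So each entry of $V_{j+1}^TV_{j+1}-I$ has modulus at most $1/(4K)+2\varepsilon$, which proves the first bound.

Both replay and repair compute $v_{j+1}$ by formula (3). Whatever the coefficients are, and whether or not $v_{j+1}$ is accepted, (F1) gives

$$\|f_j\|\lesssim\varepsilon+K^{3/2}u\,\|h_j\|. \tag{4}$$

If $v_{j+1}$ is accepted, then $\|h_j\|\lesssim\|Av_j-f_j\|\lesssim1+\varepsilon\|h_j\|$. Hence $\|h_j\|\lesssim1$, and (4) gives $\|f_j\|\lesssim\varepsilon$. ∎

**Lemma 5.** At a breakdown in column $j$, $\|Av_j-V_ja\|\lesssim K^{3/2}\varepsilon$.

*Proof.* By (F2), $(V_j^TV_j+\Delta G)a=V_j^Ty+g$, where all entries of $\Delta G$ and $g$ are $O(\varepsilon)$. Thus $\|a\|\lesssim1$, and each entry of $V_j^T(y-V_ja)$ is $O(\sqrt K\varepsilon)$. By (F1), $w=y-V_ja+O(\varepsilon)$.

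If $w\ne0$, the normalized vector therefore has squared norm $1+O(\varepsilon)$ and satisfies

$$|v_i^Tv_{j+1}|\lesssim\sqrt K\varepsilon/\|w\|+\varepsilon\qquad(i\le j).$$

It can fail the test only if $\|w\|\lesssim K^{3/2}\varepsilon$. ∎

**Proof of (a).** Take $E=-[f_1,\dots,f_k]V_k^{+}$ and $f=\beta v_1-b$, and apply Lemmas 4 and 5. ∎

**Proof of (b).** By (a) and (1), $\|H_j\|\lesssim1$ and $\sigma_{\min}(H_j)\gtrsim1/\kappa$. Put $\phi(y)=\|\beta e_1-H_jy\|$, and let $y_*$ minimize $\phi$.

By (F3) and (F4), the computed $\hat y$ exactly solves a least squares problem in which $H_j$ is perturbed by $O(\varepsilon)$ and $\beta e_1$ by $O(\varepsilon\beta)$. The minimum value of that problem is $\beta\rho_j$. Consequently

$$\phi(\hat y)\le\beta\rho_j+C\varepsilon(\beta+\|\hat y\|),\qquad \phi(\hat y)\le\phi(y_*)+C\varepsilon(\beta+\|\hat y\|+\|y_*\|). \tag{5}$$

Since $\|y_*-\hat y\|\le2\phi(\hat y)/\sigma_{\min}(H_j)\lesssim\kappa\,\phi(\hat y)$, the second inequality and (1) give

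$$\phi(\hat y)\le\sqrt2\,\phi(y_*)+C\varepsilon(\beta+\|\hat y\|).$$

By (a), the columns of $V_j$ span the $j$th Krylov space of $(A+E,\,b+f)$, and

$$b+f-(A+E)V_jy=V_{j+1}(\beta e_1-H_jy).$$

The norm of this vector lies between $\sqrt{2/3}\,\phi(y)$ and $\sqrt{4/3}\,\phi(y)$. At $y=\hat y$ it is therefore at most $2r_j+C\varepsilon(\beta+\|\hat y\|)$.

Finally, $x_j=V_j\hat y+O(\varepsilon\|\hat y\|)$, so $\|\hat y\|\lesssim\|x_j\|$. Removing $E$ and $f$ proves the inequality in (b). If $\rho_k\le\varepsilon$, the first inequality in (5) gives the backward error bound in the same way.

Accepted vectors are linearly independent. So a run that has not stopped earlier breaks down in column $n$, and the stopping test is then met. ∎

## 4. When a block is accepted

Section 3 allows every block to be cut at once. We now show that acceptance depends only on the conditioning of the current probe together with the well-conditioned matrix $V_m$. Nothing accumulates from earlier probes.

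Call the probe *Λ-stable* if the following hold.

- $\|z_j\|\le4$ and $\sum_i|t_{ij}|\le4$ for all $j$.
- Any vectors $d_m=0,d_{m+1},\dots,d_p$ with $\|Ad_j-\sum_i t_{ij}d_i\|\le1$ for $m\le j<p$ satisfy $\|d_j\|\le\Lambda$.

The monomial probe is $K$-stable, because $\|A\|\le1$.

**Theorem 6.** There is an absolute constant $c_1>0$ with the following property. Let the probe be Λ-stable, let $m<q\le p$, and put $\sigma=\sigma_{\min}([z_1,\dots,z_q])$. If

$$K^2\varepsilon\,(\sigma^{-2}+\Lambda\sigma^{-1})\le c_1, \tag{6}$$

then $v_{m+1},\dots,v_q$ are accepted in step 4.

*Proof.* Nothing computed for the first $q$ columns depends on later columns, so assume $q=p$.

*Step 1: the factor R.* The computed Gram matrix has entrywise error $O(\varepsilon)$. By (6) and (F2), Cholesky succeeds, the columns of $U$ have norm $O(1)$, and $U^TU-Z^TZ$ has entries $O(\varepsilon)$.

Lemma 4 gives $\|U_{11}^{\pm1}\|\lesssim1$. By (F3), the columns of $S$ have norm $O(1)$ and those of $U_{11}S-U_{12}$ have norm $O(\varepsilon)$.

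Put $G_0=\mathrm{diag}(U_{11}^TU_{11},I)$. Then $R^TG_0R-Z^TZ$ has entries $O(\varepsilon)$, so its norm is $O(K\varepsilon)$, which is at most $\sigma^2/2$. Define $Y=ZR^{-1}$ in exact arithmetic. It follows that

$$\|Re_i\|\lesssim1,\qquad\|R^{-1}\|\lesssim\sigma^{-1},\qquad\|Y^TY-G_0\|\lesssim K\varepsilon\sigma^{-2}\le c_1/K. \tag{7}$$

*Step 2: the coefficients.* Suppose inductively that $v_1,\dots,v_j$ are accepted, where $m\le j<p$. By Lemma 4, $\|h_i\|\lesssim1$ and $\|f_i\|\lesssim\varepsilon$ for $i<j$. The columns of $R$ have 1-norm $O(\sqrt K)$. Applying (F1) to (2) gives, for $m\le l\le j$,

$$\sum_{i\le l}R_{il}h_i=Rt_l+\delta_l,\qquad\|\delta_l\|\lesssim K^{3/2}u\le\varepsilon. \tag{8}$$

All vectors in (8) are supported in the first $l+1$ rows. In particular, $R_{jj}\|h_j\|\lesssim\sqrt K$.

The entry $h_{j+1,j}$ is a rounded value of $R_{j+1,j+1}t_{j+1,j}/R_{jj}\neq0$, so $v_{j+1}$ is defined. By (4),

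$$R_{jj}\|f_j\|\lesssim\varepsilon+K^2u\lesssim\varepsilon.$$

*Step 3: the replay satisfies the probe recurrence.* Put $V=V_{j+1}$ and $\nu=\max(1,\|v_{j+1}\|)$. For $l\le j+1$ define

$$\tilde z_l=\sum_{i\le l}R_{il}v_i.$$

Then $\tilde z_l=z_l$ for $l\le m$. For $m\le l\le j$, equation (8) gives

$$A\tilde z_l=\sum_{i\le l}R_{il}(Vh_i+f_i)=\sum_it_{il}\tilde z_i+V\delta_l+\sum_{i\le l}R_{il}f_i.$$

The last two terms have norm $O(\nu\sqrt K\varepsilon)$. The probe vectors $z_l$ satisfy the same recurrence with error $O(\varepsilon)$. By Λ-stability,

$$\|\tilde z_l-z_l\|\lesssim\nu\Lambda\sqrt K\varepsilon\qquad(l\le j+1).$$

Multiply the matrix of these differences by the leading block of $R^{-1}$. This gives

$$\|V_{j+1}-Y_{j+1}\|\lesssim\nu\Lambda K\varepsilon/\sigma\le\nu c_1/K.$$

Since $\|Y\|\lesssim1$, taking $c_1$ small forces $\nu\lesssim1$. Column $j+1$ of $G_0$ is $e_{j+1}$, so (7) now gives

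$$|\mathrm{fl}(v_i^Tv_{j+1})-\delta_{i,j+1}|\lesssim c_1/K+\varepsilon\lesssim c_1/K\qquad(i\le j+1).$$

For small $c_1$, $v_{j+1}$ passes the test. This completes the induction. ∎

## 5. Counting reductions: proof of Theorem 1(c)

In this section the probe is monomial. We show that a cut forces a small product of subdiagonal entries. We then show that this cannot happen often before convergence.

**Lemma 7.** There is an absolute constant $C_1$ such that a cut block with range $\{m,\dots,j\}$ and no breakdown satisfies

$$\prod_{l=m}^{j}\frac{|h_{l+1,l}|}{C_1}\le\varepsilon^{1/4}.$$

Here $h_j$ is the repaired column.

*Proof.* Since $K^4\varepsilon\le1$, condition (6) with $\Lambda=K$ holds whenever $\sigma\ge CK\sqrt\varepsilon$. The block was cut, so Theorem 6 gives

$$\sigma_{\min}([z_1,\dots,z_{j+1}])\lesssim K\sqrt\varepsilon.$$

Put $\tilde A=A-[f_1,\dots,f_j]V_j^+$. By Lemma 4, $\|\tilde A-A\|\lesssim\sqrt K\varepsilon$, and $\tilde Av_l=V_{l+1}h_l$ for $l\le j$. Let $q=j+1-m$ and

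$$Z'=[V_m,\ \tilde Av_m,\dots,\tilde A^qv_m].$$

By telescoping, $\|z_{m+i}-\tilde A^iv_m\|\lesssim K^{3/2}\varepsilon$. Hence

$$\sigma_{\min}(Z')\lesssim K\sqrt\varepsilon+K^2\varepsilon\lesssim K\sqrt\varepsilon. \tag{9}$$

We now bound $\sigma_{\min}(Z')$ from below. Let $\mathcal V_i$ be the range of $V_{m+i}$. Each $w\in\mathcal V_i$ has a unique expansion

$$w=w_0+\sum_{l=1}^ia_l\tilde A^lv_m,\qquad w_0\in\mathcal V_0.$$

Define $\|w\|_*=\|w_0\|+\sum_l|a_l|$. Let $\nu_i$ be the maximum of $\|w\|_*$ over unit vectors $w\in\mathcal V_i$. Then $\nu_0=1$ and $\sigma_{\min}(Z')\gtrsim1/\nu_q$.

Write $w_0=w'+a_0v_m$ with $w'$ in the range of $V_{m-1}$. Lemma 4 gives $\|w'\|+|a_0|\lesssim\|w_0\|$, and $\tilde Aw'\in\mathcal V_0$. Therefore $\|\tilde Aw\|_*\lesssim\|w\|_*$ for $w\in\mathcal V_i$ with $i<q$.

For $l=m+i$, the identity

$$h_{l+1,l}v_{l+1}=\tilde Av_l-\sum_{r\le l}h_{rl}v_r$$

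then gives $\|v_{l+1}\|_*\lesssim\nu_i/|h_{l+1,l}|$. A unit vector in $\mathcal V_{i+1}$ has the form $w+av_{l+1}$, with $w\in\mathcal V_i$ and $\|w\|+|a|\lesssim1$. Since $|h_{l+1,l}|\lesssim1$, we obtain

$$\nu_{i+1}\le C_1\nu_i/|h_{l+1,l}|.$$

By (9), the product in the lemma is at most $1/\nu_q\lesssim K\sqrt\varepsilon\le(c_0\varepsilon)^{1/4}$. Take $c_0$ small. ∎

**Proof of (c).** Let $\tau_l$ be the modulus of the sine of the $l$th Givens rotation. Let $d_l$ be the $l$th diagonal entry of the computed triangular factor. The formulas for a rotation give

$$\tau_l=(1+O(u))\frac{|h_{l+1,l}|}{|d_l|}\le1+O(u),\qquad\rho_l=(1+O(u))\,\tau_l\rho_{l-1}.$$

By (F4), $|d_l|\ge\sigma_{\min}(H_l)-O(\varepsilon)\gtrsim1/\kappa$. Hence $|h_{l+1,l}|\gtrsim\tau_l/\kappa$.

Call the block that produces column $k$ the last block. Let $J$ be the number of earlier cut blocks, and let $\mathcal I\subseteq\{1,\dots,k-1\}$ be the union of their ranges. These ranges are disjoint.

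The run did not stop at $k-1$, so $\prod_{l\in\mathcal I}\tau_l\ge\rho_{k-1}/2>\varepsilon/2$. By Lemma 7,

$$\varepsilon^{J/4}\ge\prod_{l\in\mathcal I}\frac{|h_{l+1,l}|}{C_1}\ge(C\kappa)^{-|\mathcal I|}\,\frac\varepsilon2.$$

Taking logarithms,

$$J\le8+C_2|\mathcal I|/s_*. \tag{10}$$

As $|\mathcal I|\le k$, we get $J\lesssim1+k/s_*$. Also $|\mathcal I|\le Js$, so $s\le s_*/(2C_2)$ implies $J\le16$.

Before the last block there are at most $k/s$ full blocks of length $s$. Each shorter full block doubles $\ell$. The value of $\ell$ starts at its maximum and is halved only by cuts, so there are at most $J$ such blocks. In total there are at most $k/s+2J+1$ blocks, and hence at most $2k/s+O(J+1)$ reductions.

A full block of length $\ell$ uses $2\ell$ products, and a cut block at most $2\ell+1$. The full blocks before the last have total length at most $k$. So the increases of $\ell$ sum to at most $k$, and its decreases sum to at most $k+s$.

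The length of a cut block is either 1 or twice the decrease it causes. Since $J\le k$, the total number of products is $O(k+s)$. If $J\le16$, it is at most $2k+O(s)$. ∎

## 6. The lower bound: proof of Theorem 2

We use a resisting oracle in the manner of Nemirovski and Yudin [13]. The building blocks are the cyclic shift [12] and the discrete Laplacian.

The hard matrix contains a large and a small copy of one Hessenberg matrix. To solve the system, the solver must traverse the small copy. One rounding error leaks a tiny component into the large copy. A few products later this component dominates the vector, and a second rounding error can erase all further progress in the small copy.

### 6.1 The hard matrices

Let $m=k/3$. Choose an $m\times m$ matrix $M$ and numbers $\omega$ and $B$ in one of two ways.

- **(i)** $M$ is the cyclic shift, with $Me_j=e_{j+1}$ and $Me_m=e_1$. Take $\omega=1/\kappa$ and $B=1$.
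- **(ii)** For $\kappa\ge k^5$, $M=\frac14\mathrm{tridiag}(-1,2,-1)$. Take $\omega=(m+1)^2/\kappa$ and $B=m^2$.

In both cases $M$ is normal and upper Hessenberg, with $1/2\le\|M\|\le1$ and distinct eigenvalues $\mu_1,\dots,\mu_m$. In case (ii),

$$\mu_i=\sin^2\frac{i\pi}{2(m+1)}\ge(m+1)^{-2},\qquad \omega(m+1)^2\le\kappa^{-1/5}/16.$$

Thus in both cases $\theta=\omega B$ satisfies $\theta\le1/2$ and $\log(1/\theta)\gtrsim\log(2\kappa)$.

Let $\lambda$ be a real eigenvalue of $M$. Let $W=[w_1,\dots,w_m]$ and $Q=[q_1,\dots,q_m]$ together have orthonormal columns. Set

$$A=WMW^T+\omega\,QMQ^T+\omega\lambda\,(I-WW^T-QQ^T),\qquad b=q_1. \tag{11}$$

Then $A$ is normal, $1/2\le\|A\|\le1$ and $\|A^{-1}\|\le\kappa$. In case (ii), $A$ is symmetric positive definite.

**Lemma 8.**

1. If $P(z)=\sum_{j=1}^mp_jz^{j-1}$, then $|p_j|\le B^j\|P(M)e_1\|$.
2. If $y\in\mathbb R^m$ and $y_m=0$, then $\|e_1-My\|\ge m^{-3/2}$.

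*Proof.* In case (i), $P(M)e_1=(p_1,\dots,p_m)^T$ and $(My)_1=y_m$. Both claims follow.

In case (ii), $e_{i+1}=U_i(I-2M)e_1$ for $i<m$, where $U_i$ is the Chebyshev polynomial of the second kind. So if $P(z)=\sum_{i<m}a_iU_i(1-2z)$, then $\|a\|=\|P(M)e_1\|$. The coefficient of $z^j$ in $U_i(1-2z)$ has modulus

$$4^j\binom{i+j+1}{2j+1}\le\frac{4^j(i+1)^{2j+1}}{(2j+1)!}\le m^{2j+1}.$$

Hence $|p_{j+1}|\le m^{2j+2}\|a\|$, which is the first claim.

For the second, $v=(1,2,\dots,m)^T$ satisfies $Mv=\frac{m+1}4e_m$. Thus $v^T(e_1-My)=1$, while $\|v\|\le m^{3/2}$. ∎

**Lemma 9.** Every matrix (11) belongs to $\mathcal C(k,\kappa)$.

*Proof.* Let $\|E\|\le\eta=\varepsilon^{3/4}$. The $2m+1$ points $0$, $\mu_i$, $\omega\mu_i$ are at mutual distance at least $g=1/(m\kappa)$. In case (ii), this follows from the bound on $\omega$ and from

$$\sin^2((i+1)h)-\sin^2(ih)=\sin((2i+1)h)\sin h\ge(m+1)^{-2},\qquad h=\tfrac{\pi}{2(m+1)},\quad 0\le i<m.$$

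Moreover $m\eta/g\le\varepsilon^{9/16}\le6^{-9}$.

Since $A$ is normal, every eigenvalue of $A+E$ lies within $\eta$ of an eigenvalue of $A$. By continuity, exactly one of them, $\mu_i'$, lies within $\eta$ of $\mu_i$. Define

$$\chi(z)=\prod_i(1-z/\mu_i),\qquad \psi(z)=\chi(z/\omega)^2\prod_i(1-z/\mu_i').$$

Then $\psi$ has degree $k$ and $\psi(0)=1$.

In case (i), $\chi(z)=1-z^m$. In case (ii), $\chi(z)=U_m(1-2z)/(m+1)$, which is bounded by 1 on $[0,1]$. In both cases $|\chi(\omega\mu_j)|\le2$ and $|\chi'(\mu_j)|\le2m^2$, using Markov's inequality in case (ii).

On the circle $|z-\omega\mu_j|=2\eta$, comparing factor by factor gives

$$\Big|\prod_i(1-z/\mu_i')\Big|\le|\chi(\omega\mu_j)|\Big(\frac{1+3\eta/g}{1-\eta/g}\Big)^m\le4,$$

$$|\chi(z/\omega)|\le\frac{2\eta}\omega\,|\chi'(\mu_j)|\,(1+2\eta/g)^m\le8m^2\kappa\eta.$$

On these circles $\|(zI-A-E)^{-1}\|\le1/\eta$. The polynomial $\psi$ vanishes at the simple eigenvalues $\mu_i'$, so Cauchy's formula for $\psi(A+E)$ involves only these $m$ circles. Therefore

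$$\|\psi(A+E)\|\le2m\cdot4\cdot(8m^2\kappa\eta)^2\le k^6\kappa^2\varepsilon^{3/2}\le\varepsilon.$$

Taking real parts of the coefficients gives a real residual polynomial with the same bound. ∎

### 6.2 The adversary

Fix $W$ and $b=q_1$. The other columns of $Q$ are chosen during the run.

Give each product a level, namely the number of products in the longest dependency chain of its round that ends at it. Split each round after every $m$ levels and reveal the results so far. Dependence on revealed results is absorbed into the $g_t$. There are now $N'\le N+D/m$ rounds, and in each of them the matrix $\Gamma=(\gamma_{it})$ satisfies $\Gamma^m=0$. Put

$$\Delta=\left\lceil\frac{\log(64T/\varepsilon^2)}{\log(1/\theta)}\right\rceil\lesssim s_*.$$

Suppose that $N'\Delta\le m-2$. We show that the solver fails.

Consider a round that starts with $q_1,\dots,q_d$ fixed, and put $d'=d+\Delta\le m-1$. Choose orthonormal $q_{d+1},\dots,q_{d'}$ orthogonal to $W$, to the earlier $q_i$, and to all vectors $g_t$ submitted so far, including this round's. The bound $n\ge T+k$ leaves room for this.

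Let $Q'=[q_1,\dots,q_{d'}]$, and let $M'$ be the leading $d'\times d'$ block of $M$. Define

$$A'=WMW^T+\omega\,Q'M'Q'^T+\omega\lambda\,(I-WW^T-Q'Q'^T).$$

The adversary answers

$$y_t=A'x_t+\alpha\,(q_d^Tx_t)\,w_1, \tag{12}$$

with one scalar $\alpha$ for the whole round.

**Lemma 10.** There is an $\alpha\in[-\varepsilon/4,\varepsilon/4]$ such that $|q_{d'}^Tx_t|\le\frac\varepsilon4\|x_t\|$ for every product $t$ of the round.

*Proof.* Let $X$ and $G$ have columns $x_t$ and $g_t$, and put $\xi=q_d^TX$. Then

$$X=G+A'X\Gamma+\alpha\,w_1\xi\Gamma. \tag{13}$$

Multiplying by $Q'^T$ shows that $Q'^TX$, and hence $\xi$, does not depend on $\alpha$. Define

$$p_{jt}=(\xi\Gamma^j)_t,\qquad P_t(z)=\sum_{j=1}^{m-1}p_{jt}z^{j-1},\qquad\pi_t=\|P_t(M)e_1\|.$$

*The small copy.* Let $\Xi=[q_{d+1},\dots,q_{d'}]^TX$. Let $L$ be the principal block of $M$ with indices $d+1,\dots,d'$. The new $q_i$ are orthogonal to $G$ and $M$ is Hessenberg, so (13) gives

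$$\Xi=\omega\,(L\Xi+M_{d+1,d}\,e_1\xi)\,\Gamma,\qquad\text{hence}\qquad\Xi=M_{d+1,d}\sum_{j=1}^{m-1}\omega^jL^{j-1}e_1\,\xi\Gamma^j.$$

We have $\|L\|\le1$, and $e_\Delta^TL^{j-1}e_1=0$ for $j<\Delta$. By Lemma 8,

$$|q_{d'}^Tx_t|\le\sum_{j\ge\Delta}\omega^j|p_{jt}|\le2\theta^\Delta\pi_t\le\frac{\varepsilon^2}{32T}\,\pi_t. \tag{14}$$

*The large copy.* Multiply (13) by $W^T$ and solve in the same way. This gives

$$W^Tx_t=a_t+\alpha P_t(M)e_1,$$

with $a_t$ independent of $\alpha$.

For each $t$, the values of $\alpha$ with $\|W^Tx_t\|<\varepsilon\pi_t/(8T)$ lie in an interval of length $\varepsilon/(4T)$. At most $T$ such intervals cannot cover $[-\varepsilon/4,\varepsilon/4]$. For an uncovered $\alpha$, we have $\pi_t\le8T\|x_t\|/\varepsilon$ for all $t$. Substitute this into (14). ∎

Use this $\alpha$ in each round. When the solver outputs $x$, at least $q_m$ is still free. Complete $Q$ with vectors that are also orthogonal to $x$ and to all submitted vectors. This fixes $A$ by (11).

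*The answers were admissible.* In each round, $x_t$ lies in the span of $W$, $Q'$ and the submitted vectors. It is therefore orthogonal to $q_{d'+1},\dots,q_m$. As $M$ is Hessenberg,

$$Ax_t=A'x_t+\omega M_{d'+1,d'}\,(q_{d'}^Tx_t)\,q_{d'+1}.$$

By (12) and Lemma 10,

$$\|y_t-Ax_t\|\le\tfrac\varepsilon2\|x_t\|. \tag{15}$$

*The output is inaccurate.* Since $q_m^Tx=0$, Lemma 8 gives

$$\|b-Ax\|\ge\|e_1-\omega MQ^Tx\|\ge m^{-3/2}>3\kappa\sqrt\varepsilon. \tag{16}$$

On the other hand, a backward error of at most $\sqrt\varepsilon$ gives $\|b-Ax\|\le\sqrt\varepsilon(1+\|x\|)$. Together with $\|x\|\le\kappa(1+\|b-Ax\|)$, this implies

$$\|b-Ax\|\le2\kappa\sqrt\varepsilon,\qquad\|x\|\le2\kappa, \tag{17}$$

which contradicts (16).

By Lemma 9, $A\in\mathcal C(k,\kappa)$. A correct solver must therefore have $(N+D/m)\Delta\ge m-1\ge k/6$. This proves the deterministic statements.

### 6.3 Randomized solvers

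Again suppose that $(N+D/m)\Delta<m-1$. Draw independent uniformly random unit vectors $\zeta_2,\dots,\zeta_m$. Apply Gram–Schmidt to $W,q_1,\zeta_2,\dots,\zeta_m$ to obtain $\bar Q$. Let $\bar A$ be the matrix (11) built from $\bar Q$. This is the input, and it is independent of the solver's random choices.

Run the adversary above, choosing each $q_j$ as the normalized projection of $\zeta_j$ away from the subspace it must avoid. That subspace has dimension at most $T+k$ and is independent of $\zeta_j$. Hence

$$\mathbb E\|q_j-\zeta_j\|^2\le2(T+k)/n,$$

and the same bound holds for $\bar q_j$. It follows that $\mathbb E\|Q-\bar Q\|_F^2\le3k(T+k)/n$.

If $n\ge Ck(T+k)/\varepsilon^2$, then with probability at least $0.9$ we have $\|Q-\bar Q\|\le\varepsilon/8$, and so $\|A-\bar A\|\le\varepsilon/4$.

On this event, (15) shows that all answers are admissible for $\bar A$. The output also fails for $\bar A$. Otherwise (17), applied to $\bar A$, would give $\|b-Ax\|\le2\kappa\sqrt\varepsilon+\kappa\varepsilon/2$, contradicting (16).

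To make the error rule admissible on every run, switch to exact products with $\bar A$ as soon as an answer would be inadmissible. This changes nothing on the event above. By averaging, some fixed choice of the $\zeta_j$ makes the solver fail with probability at least $0.9$. This completes the proof of Theorem 2. ∎

## 7. Scope

Theorem 1 concerns the algorithm of Section 2, and does not assert that earlier s-step variants are stable. Theorem 2 does apply to them. A fixed block size far above $s_*$ must, in the worst case, cost either accuracy or convergence speed.

The constants and powers of $K$ are worst-case and have not been optimized, and we report no experiments. On benign matrices, Theorem 6 allows a good polynomial basis to have much longer blocks accepted than the worst-case bound predicts.

The lower bound is for black-box products with worst-case normwise error $\varepsilon$. Emulating higher precision counts as decreasing $\varepsilon$. Methods that read the entries of $A$, or that apply other operators within a round, are outside the model. Products with $A^T$ are covered only through the symmetric case.
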